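# Pruning and gluing DG resolutions, and the DG graphs without triangles or without induced 4-cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geller, Martin and Potts-Rubin proved that DG algebra structures on minimal resolutions of squarefree monomial ideals survive pruning, and classified the trees and cycles whose edge ideals have such structures. We remove the squarefree hypothesis and prove a partial converse to pruning, in the form of a sharp gluing theorem. It follows that every quadratic monomial ideal with a linear resolution has a minimal DG algebra resolution. We then extend the classification to all triangle-free graphs and all graphs without induced 4-cycles. The answer is a list of twelve forbidden induced subgraphs, independent of the field.

## 1. Introduction

Let $\Bbbk$ be any field and $S=\Bbbk[V]$ a polynomial ring. Unless stated otherwise, a *dg algebra* is associative, unital and graded commutative, and its odd elements square to zero.

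A monomial ideal $I$ is **dg** if the minimal free resolution of $S/I$ has a dg $S$-algebra structure that preserves the multigrading. A graph $G$ is dg if its edge ideal $I(G)$ is dg. The multigrading convention is Katthän's [Ka]. It is also the setting of the proofs in [GMP]: the pruning theorem there does not mention gradings, but it is deduced from [Ka, Theorem 3.6], which assumes a multigraded product.

We write $P_n$ and $C_n$ for the path and cycle on $n$ vertices.

### Previously known results

* Geller, Martin and Potts-Rubin proved that a squarefree dg ideal stays dg when variables are set to zero [GMP, Theorem 5.7, Corollary 5.8]. They showed that a tree is dg exactly when its diameter is at most 4, and that $C_n$ is dg exactly when $n\le5$ [GMP, Theorems 6.1, 6.2]. The obstructions $P_6$ and $C_6$ come from Avramov [Av] and Katthän [Ka].
* Sköldberg [Sk] constructed minimal dg algebra resolutions for cointerval graphs.
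* Geller, Martin, Mastroeni and Potts-Rubin [GMMP] constructed products for suspension over a vertex cover, assuming that a comparison map is multiplicative. Their applications include threshold graphs.
* Bronshvayg, Diethorn, Stinson-Maas and Wang [BDSW] constructed products for all split graphs.
* Buchanan, Chau and Mermin [BCM] studied stronger Morse-theoretic conditions, proving a restriction lemma and classifications for them. Nelson [Ne] proved a permanence result for obstructions attached to a fixed triple of elements.

### New results

For $X\subseteq V$, let $K(X)$ be the Koszul complex on $X$, with $\partial\xi_x=x$. Call $I$ **strongly dg** if its minimal resolution $F$ has a multigraded dg algebra structure with the following property: for every $X$ with $I\subseteq(X)$, there is a multigraded morphism of dg $S$-algebras $F\to K(X)$.

**Theorem A (pruning).** *Give the variables weights in $\mathbb N$. Let $Z$ be the set of variables of positive weight, and put $R=S/(Z)$. Let $I$ be a graded ideal that is also homogeneous for the weights. If the minimal resolution $F$ of $S/I$ has a weight-preserving dg algebra structure, then the minimal $R$-free resolution of $R/IR$ is a dg algebra retract of $F/ZF$.*

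*In particular, for every monomial ideal, squarefree or not, the properties dg and strongly dg are preserved by setting variables to zero.*

**Theorem B (gluing).** *Let $V=V_1\sqcup V_2$, and let $I_i\subseteq\Bbbk[V_i]$ be monomial ideals generated in degrees at least 2, possibly zero. Suppose $X\subseteq V_1$ and $Y\subseteq V_2$ satisfy $I_1\subseteq(X)$, $I_2\subseteq(Y)$ and $|X|\le2$. Then*
$$I=I_1+I_2+(X)(Y)$$
*is strongly dg if and only if $I_1$ and $I_2$ are.*

The bound 2 cannot be raised, and "strongly" cannot be omitted (Remark 5.5).

**Corollary C.** *Every graph with chordal complement is strongly dg. Every quadratic monomial ideal with a linear resolution is dg.*

This covers cointerval, threshold and split graphs, all of which have chordal complements.

The classification uses the following twelve graphs.

* The family $\mathcal M$ consists of the graphs obtained from the path $1-2-3-4-5-6$ by adding either a subset of the edges $\{15,16,26\}$ or a subset of the edges $\{13,46\}$. There are eight up to isomorphism, including $P_6$ and $C_6$.
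* The wheel $W_5$ is $C_5$ together with a vertex adjacent to all five of its vertices.
* The family $\mathcal B$ consists of three bipartite graphs, on 10, 11 and 12 vertices. Start with $K_{3,3}$ on $\{x_1,x_2,x_3\}$ and $\{y_1,y_2,y_3\}$. Add either three vertices with neighborhoods $\{x_1\},\{x_2\},\{x_3\}$, or two vertices with neighborhoods $\{x_1,x_2\},\{x_3\}$. Independently make one of the same two additions for the $y_i$.

**Theorem D (classification).** *Suppose that $G$ has no triangle, or that $G$ has no induced $C_4$. Then $G$ is dg if and only if it has no induced subgraph in $\mathcal M\cup\{W_5\}\cup\mathcal B$.*

In particular, this settles all bipartite graphs and all chordal graphs. For several classes, the answer does not depend on any convention about gradings or commutativity.

**Corollary E.** *Let $G$ be chordal, or unicyclic, or of girth at least five, or planar and triangle-free. The following are equivalent.*

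1. *$G$ is dg.*
2. *The minimal resolution of $S/I(G)$ has an associative unital product satisfying the Leibniz rule, not assumed commutative or compatible with any internal grading.*
3. *$G$ has no induced subgraph in $\mathcal M$.*

For trees, (3) says that the diameter is at most 4. For $C_n$, it says that $n\le5$. For chordal graphs, only three members of $\mathcal M$ are relevant: $P_6$, $P_6$ with the edge $13$, and $P_6$ with the edges $13$ and $46$.

We do not classify all graphs. We also make no claim about inhomogeneous products in Theorem A, or for $W_5$ and $\mathcal B$.

## 2. Pruning

The proof uses the familiar restriction of a resolution to weight zero.

*Proof of Theorem A.* Identify $R$ with the weight-zero part of $S$. All basis elements of $F$ have nonnegative weight. Hence the weight-zero part $F^0$ is the free $R$-complex on the basis elements of weight zero.

Taking weight zero is exact, so $F^0$ resolves $(S/I)^0=R/IR$. It is minimal because $F$ is. Since the product preserves weights, $F^0$ is a dg subalgebra. The positive-weight part of $F$ is a complementary dg ideal containing $ZF$. This gives the retraction.

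For a monomial ideal and any set $Z$ of variables, give weight 1 to $Z$ and weight 0 to the other variables. If $IR\subseteq(X)$ with $X\subseteq V\setminus Z$, then $I\subseteq(X\cup Z)$. The weight-zero part of a morphism $F\to K(X\cup Z)$ is a morphism from $F^0$ to the Koszul complex on $X$ over $R$. ∎

## 3. Gluing

All objects and maps in this section are multigraded. A bar denotes reduction modulo the variables.

**Lemma 3.1.** *A sum of dg ideals in disjoint sets of variables is dg. The same holds for strongly dg ideals.*

*Proof.* Tensor the minimal resolutions over $\Bbbk$. If $I_1+I_2\subseteq(C)$, then $I_i\subseteq(C\cap V_i)$, so the morphisms to Koszul complexes can be tensored as well. ∎

The zero ideal is strongly dg, so this proves the gluing statement when $X=\varnothing$. For $|X|\in\{1,2\}$, we will form a fiber product of dg algebras and find the minimal resolution inside it. We first replace a morphism to $K(X)$ by a surjection with a small kernel.

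Let $T=\Bbbk[V_1]$, let $E$ be a minimal dg algebra resolution of $T/I_1$, and let $\phi:E\to K(X)$ be a morphism. For $j>0$, the module $E_j$ is generated in total degrees at least $j+1$, while $K(X)_j$ is generated in degree $j$. Therefore
$$\bar\phi_j=0\qquad(j>0).\tag{1}$$

**Lemma 3.2.** *If $|X|\in\{1,2\}$, there is a dg $T$-algebra $\widetilde E$, finite and free over $T$, together with a quasi-isomorphism $\widetilde E\to E$ and a surjection $\widetilde\phi:\widetilde E\to K(X)$ of dg algebras, such that:*

*(a) the differential of $\widetilde E\otimes_T\Bbbk$ vanishes on homological degrees at least 3;*

*(b) the complex $M=\ker(\widetilde\phi\otimes_T\Bbbk)$ has zero differential;*

*(c) the multidegree-zero part of $\widetilde E$ is $\Bbbk\cdot1$.*

*Proof.* Suppose first that $X=\{a,b\}$. Let $D=T\oplus T\epsilon$ be the Koszul complex on the unit, so $\partial\epsilon=1$ and $\epsilon$ has multidegree zero. Define $\theta:E\to D$ to be the identity in degree 0, the map $f\mapsto(\partial f)\epsilon$ in degree 1, and zero in higher degrees. It is a chain map, and it is multiplicative because $D_{\ge2}=0$. Put
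$$B=K(X)\times D,\qquad \psi=(\phi,\theta):E\to B.$$

Let $L$ be the dg ideal of $B$ with $T$-basis
$$(a,0),\quad(\xi_a,0),\quad(a\xi_b,0),\quad(\xi_a\xi_b,0).$$
Set
$$s=(b,b),\qquad \eta=(\xi_b,b\epsilon),\qquad \mathcal N=L\oplus Ts\oplus T\eta.$$
The free complex $\mathcal N$ is split exact, since
$$\partial(\xi_a,0)=(a,0),\qquad\partial\eta=s,\qquad \partial(\xi_a\xi_b,0)=(a\xi_b,0)-b(\xi_a,0).$$

We claim that $\mathcal N$ is closed under multiplication by $\mathcal N$ and by $\psi(E)$. The ideal $L$ contains $B_{\ge2}$, and $s=b\cdot1_B$. So the only product left to check is $s\psi(f)$ for $f\in E_1$. The Leibniz rule gives
$$s\psi(f)=\partial(\eta\psi(f))+(\partial f)\eta\in L+T\eta.$$

It follows that
$$\widetilde E=\{(f,\psi(f)+n):f\in E,\ n\in\mathcal N\}$$
is a dg subalgebra of $E\times B$. As a complex it is $E\oplus\mathcal N$, so its projection to $E$ is a quasi-isomorphism. Properties (a) and (c) follow from this decomposition.

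Let $\widetilde\phi$ be the projection to $K(X)$. It sends $1$, $(\xi_a,0)$, $\eta$, $(\xi_a\xi_b,0)$ to a basis of $K(X)$, so it is surjective. By (1), $M$ is spanned by $\bar E_{>0}$ and the classes of the three basis elements $(a,0)$, $s$, $(a\xi_b,0)$ of $\mathcal N$. These are all cycles modulo the variables, because $E$ is minimal and $\partial(a\xi_b,0)=b\,(a,0)$. This proves (b).

If $X=\{a\}$, use the same construction with $B=K(X)$, $\psi=\phi$, and the dg ideal $\mathcal N=Ta\oplus T\xi_a$. In this case $M$ is spanned by $\bar E_{>0}$ and the class of the basis element $a$ of $\mathcal N$. ∎

*Proof of Theorem B.* If $I$ is strongly dg, then so are $I_1$ and $I_2$, by Theorem A.

Conversely, let $E$ and $E'$ be resolutions witnessing that $I_1$ and $I_2$ are strongly dg. We may assume $X\ne\varnothing$. Choose morphisms $\phi:E\to K(X)$ over $\Bbbk[V_1]$ and $\phi':E'\to K(Y)$ over $\Bbbk[V_2]$, and apply Lemma 3.2 to $\phi$.

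*Step 1: a dg algebra resolution.* With tensor products over $\Bbbk$, define $\mathcal P$ by the exact sequence
$$0\to\mathcal P\to(\widetilde E\otimes K(Y))\times(K(X)\otimes E')\to K(X)\otimes K(Y)\to0,\tag{2}$$
where the surjection is
$$(u,v)\longmapsto(\widetilde\phi\otimes1)u-(1\otimes\phi')v.$$
As a fiber product, $\mathcal P$ is a dg $S$-algebra. The sequence splits in each homological degree, so $\mathcal P$ is finite and free over $S$.

The three tensor products in (2) resolve $S/J_1$, $S/J_2$ and $S/(J_1+J_2)$, where $J_1=I_1+(Y)$ and $J_2=(X)+I_2$. The long exact sequence in homology shows that $\mathcal P$ resolves $S/(J_1\cap J_2)$. Intersections of monomial ideals distribute over sums, so $J_1\cap J_2=I$.

*Step 2: minimality in degrees at least 3.* Sequence (2) stays exact modulo the variables. Both $\overline{K(Y)}$ and $\bar E'$ have zero differential. Hence $\bar{\mathcal P}$ is a direct sum of complexes indexed by the homological degree $j$ of the second tensor factor.

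The summand for $j=0$ is isomorphic to $\widetilde E\otimes_T\Bbbk$. For $j>0$ we have $\bar\phi'_j=0$, as in (1), so the summand is
$$\bigl(M\otimes\overline{K(Y)}_j\bigr)\oplus\bigl(\overline{K(X)}\otimes\bar E'_j\bigr).$$
It has zero differential by (b). With (a), this shows that the differential of $\bar{\mathcal P}$ vanishes on degrees at least 3.

*Step 3: the minimal resolution is a subalgebra.* Write $\mathcal P=F\oplus Q$ as complexes, with $F$ minimal and $Q$ split exact. By (c), the multidegree-zero part of $\mathcal P$ is $\Bbbk\cdot1$, so $F_0=S\cdot1$. By Step 2 and the exactness of $\bar Q$, we have $Q_i=0$ for $i\ge3$. Thus $F_i=\mathcal P_i$ for $i\ge3$, and $\partial$ is injective on $Q_2$.

It remains only to check that $F_1F_1\subseteq F_2$. For $u,v\in F_1$,
$$\partial(uv)=(\partial u)v-(\partial v)u\in F_1.$$
So the $Q_2$-component of $uv$ is a cycle, and is therefore zero. Hence $F$ is a dg subalgebra of $\mathcal P$.

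*Step 4: morphisms to Koszul complexes.* Suppose $I\subseteq(C)$, and put $C_i=C\cap V_i$. Then $I_i\subseteq(C_i)$. Since $(C)$ is prime and contains $(X)(Y)$, either $X\subseteq C_1$ or $Y\subseteq C_2$. In the first case use
$$F\to K(X)\otimes E'\to K(C_1)\otimes K(C_2)=K(C).$$
In the second case use
$$F\to\widetilde E\otimes K(Y)\to E\otimes K(Y)\to K(C_1)\otimes K(C_2)=K(C).$$
Thus $I$ is strongly dg. ∎

Write $N(v)$ and $N[v]$ for the open and closed neighborhoods of a vertex. Call $v$ *cosimplicial* if $G-N[v]$ has no edges.

**Corollary 3.3.** *If $v$ is cosimplicial and $G-v$ is strongly dg, then $G$ is strongly dg.*

*Proof.* Take $V_1=X=\{v\}$, $I_1=0$, $I_2=I(G-v)$ and $Y=N(v)$. ∎

This special case is the suspension operation of [GMMP]. Step 4 allows it to be iterated over arbitrary vertex covers.

*Proof of Corollary C.* Every nonempty chordal graph has a vertex whose neighbors form a clique [Di]. That vertex is cosimplicial in the complement. The first assertion follows from Corollary 3.3 by induction on the number of vertices.

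Now let $I$ be a quadratic monomial ideal with a linear resolution. Its polarization is an edge ideal with a linear resolution, so the corresponding graph has chordal complement by Fröberg's theorem [Fr]. The minimal resolution of $S/I$ is obtained from that of the polarization by identifying variables, and it inherits the multigraded product. ∎

## 4. Obstructions to all associative products

Let $\Delta_U$ be the complex of independent sets of the induced subgraph $G[U]$, and put $\mathcal K=(S/I(G))\otimes_SK(V)$.

We recall Hochster's description [Ho]. The part of $\mathcal K$ in squarefree multidegree $U$ is the augmented cochain complex of $\Delta_U$. The basis element $x_\sigma\xi_{U\setminus\sigma}$ corresponds, up to sign, to the indicator cochain $\chi_\sigma$ of the face $\sigma$. The homology of $\mathcal K$ lies in squarefree multidegrees, so
$$\beta_i(S/I(G))=\sum_{U\subseteq V}\dim\widetilde H^{|U|-i-1}(\Delta_U;\Bbbk).\tag{3}$$

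The Massey products in the next proof are those of Denham–Suciu [DS] and Grbić–Linton [GL]. We include the computation for completeness.

**Proposition 4.1.** *If $G$ has an induced subgraph in $\mathcal M$, then the minimal resolution $F$ of $S/I(G)$ has no associative unital product satisfying the Leibniz rule.*

*Proof.* Such a product would give quasi-isomorphisms of associative dg algebras
$$\mathcal K\longleftarrow F\otimes_SK(V)\longrightarrow F\otimes_S\Bbbk.$$
The last algebra has zero differential. Hence every defined triple Massey product in $H=H(\mathcal K)$ would contain zero.

Label the induced subgraph as in the definition of $\mathcal M$. Consider the cycles
$$\alpha=x_2\xi_1,\qquad\beta=x_3\xi_4,\qquad\gamma=x_5\xi_6.$$
We have $\alpha\beta=0$ and $\beta\gamma=\partial(x_5\xi_3\xi_4\xi_6)$. Their Massey product is therefore the coset
$$\pm[x_2x_5\xi_1\xi_3\xi_4\xi_6]+[\alpha]H_3+H_3[\gamma].$$
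We examine its component in multidegree $\{1,\dots,6\}$, where the first term is $\pm[\chi_{25}]$.

The term $[\alpha]H_3$ involves only $\widetilde H^0(\Delta_{\{3,4,5,6\}})$. This group is zero unless $46$ is an edge of $G$. In that case it is spanned by $\chi_4$, whose product with $\alpha$ is $\pm\chi_{24}$. Similarly, $H_3[\gamma]$ contributes nothing unless $13$ is an edge of $G$, and then it contributes the multiples of $\chi_{35}$.

If neither $13$ nor $46$ is an edge of $G$, evaluate on the cycle $2,5,3,1,4$ of the independence complex. Otherwise none of $15,16,26$ is an edge of $G$, and we evaluate on the cycle $2,5,1,6$. In both cases, evaluation kills the coboundaries and the indeterminacy, and takes the value $\pm1$ on $\chi_{25}$. So the Massey product does not contain zero. ∎

## 5. Four further obstructions

We exclude $W_5$ and $\mathcal B$ by turning a dg algebra structure into a configuration of vectors.

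Suppose $G$ is dg, with minimal dg algebra resolution $F$. Setting every variable equal to 1 gives a finite-dimensional dg $\Bbbk$-algebra $A$. The edges of $G$ form a basis of $A_1$, and $\partial e=1$ for every edge $e$.

For $U\subseteq V$, let $A_U$ be spanned by the images of the basis elements of $F$ whose multidegrees are supported in $U$. By the proof of Theorem A, $A_U$ is a dg subalgebra. The dimension of $(A_U)_i$ is the $i$th Betti number of the quotient by $I(G[U])$.

Each $A_U$ is generated by the edges of $G[U]$, as Katthän observed [Ka, Proposition 3.4]. To see this, note that minimality and the squarefreeness of the multidegrees give
$$\partial A_U\subseteq\sum_{U'\subsetneq U}A_{U'}.$$
If $e$ is an edge of $G[U]$, then every $f\in A_U$ equals $\partial(ef)+e\,\partial f$. If there is no edge, then $A_U=\Bbbk$. Induction on $|U|$ proves the assertion.

By (3), a triangle and $P_4$ have $\beta_3=0$. Consequently:

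> **(R)** The product in $A$ of the three edges of a triangle, or of an induced $P_4$, is zero.

**Lemma 5.1.** *Suppose the Betti numbers for $G[U]$ satisfy $\beta_{n-1}\le n+1$, $\beta_n=1$ and $\beta_{n+1}=0$. Then there is a surjective graded algebra map $\rho:A_U\to\bigwedge\Bbbk^n$. Writing $\hat e=\rho(e)$, we have:*

1. *The vectors $\hat e$, for the edges $e$ of $G[U]$, are nonzero and span $\Bbbk^n$. If two are proportional, they are equal.*
2. *Edges with zero product have linearly dependent images.*
3. *Suppose some three edges of an induced $C_4$ in $G[U]$ have independent images. Then a product of three of its edges is zero exactly when their images are dependent.*

*Proof.* Multiplication into $(A_U)_n\cong\Bbbk$ defines an alternating $n$-form $\Omega$ on $(A_U)_1$. It is nonzero because $A_U$ is generated in degree 1. Its radical
$$J=\{a:\Omega(a,-,\dots,-)=0\}$$
contains the kernel of the multiplication map
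$$(A_U)_1\to\operatorname{Hom}\bigl((A_U)_{n-1},(A_U)_n\bigr).$$
So $J$ has codimension $n$ or $n+1$.

A nonzero alternating $n$-form on an $(n+1)$-dimensional space is the contraction of a volume form with a nonzero vector, and that vector lies in its radical. The form induced on $(A_U)_1/J$ has zero radical. Hence $(A_U)_1/J\cong\Bbbk^n$, and $\Omega$ induces a volume form on it.

If $u\in\bigwedge^r(A_U)_1$ maps to zero in $A_U$, then $\Omega(u\wedge u')=0$ for all $u'$ of degree $n-r$. Thus $u$ maps to zero in $\bigwedge^r\Bbbk^n$. This defines $\rho$ and proves (2).

Choose $b_1,\dots,b_n\in(A_U)_1$ with nonzero product. For $a\in J$,
$$0=\partial(ab_1\cdots b_n)=(\partial a)\,b_1\cdots b_n.$$
So $\partial$ induces a linear functional on $\Bbbk^n$ with value 1 on every $\hat e$. This proves (1).

Finally, $C_4$ has $\beta_3=1$. Under the hypothesis of (3), $\rho$ is nonzero, hence injective, on the corresponding one-dimensional space. ∎

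**Lemma 5.2.** *The Betti-number hypothesis of Lemma 5.1 holds for $W_5$ with $n=5$, and for $K_{3,2}$ with $n=4$. It also holds with $n=4$ for the graph $\Gamma$ with edges*
$$wx_1,\ wx_2,\ w'x_3,\ yx_1,\ yx_2,\ yx_3.$$

*Proof.* We apply (3).

For $W_5$, the independence complex is a pentagon together with an isolated point. Thus $(\beta_4,\beta_5,\beta_6)=(5+1,1,0)$.

For $K_{3,2}$, it is the disjoint union of a filled triangle and an edge. Thus $(\beta_3,\beta_4,\beta_5)=(5,1,0)$.

For $\Gamma$, the facets are $x_1x_2x_3$, $x_1x_2w'$, $wyw'$ and $wx_3$. This complex is homotopy equivalent to a circle. Deleting $x_1$, $x_2$ or $y$ leaves a homotopy circle, and deleting any other vertex leaves a contractible complex. The only disconnected restrictions to four vertices are those to $\{w,y,x_1,x_2\}$ and $\{y,x_1,x_2,x_3\}$, each with two components. Thus $(\beta_3,\beta_4,\beta_5)=(3+2,1,0)$. ∎

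**Proposition 5.3.** *The wheel $W_5$ is not dg.*

*Proof.* Suppose it is, and apply Lemma 5.1 with $n=5$. Let $e_1,\dots,e_5$ be the rim edges in cyclic order. By (R), the images of any three consecutive rim edges are dependent.

We claim that the rim vectors span a space $L$ of dimension at most 2. Otherwise three of them are independent, and after rotating the labels these are $\hat e_1,\hat e_2,\hat e_4$. Then $\hat e_3$ and $\hat e_5$ lie in the plane $\langle\hat e_1,\hat e_2\rangle$, while $\hat e_4$ does not. The three consecutive triples containing $e_4$ now force
$$\hat e_2=\hat e_3=\hat e_5=\hat e_1,$$
a contradiction.

By (R) for the triangles, consecutive spokes have dependent images modulo $L$. Any three spokes include two consecutive ones, so the spokes span a space of dimension at most 2 modulo $L$. The ten edge vectors therefore span a space of dimension at most 4. This contradicts Lemma 5.1(1). ∎

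**Proposition 5.4.** *No graph in $\mathcal B$ is dg.*

*Proof.* Suppose $G\in\mathcal B$ is dg. Write $p_{it}$ for the edge $x_iy_t$, and $q_i$ for the unique edge at $x_i$ outside $K_{3,3}$.

*Step 1. For all $i\ne j$ and all $t$,*
$$q_ip_{it}p_{jt}=0.\tag{4}$$

This is an instance of (R), except when $\{i,j\}=\{1,2\}$ and $x_1,x_2$ have a common added neighbor. In that case $x_1,x_2,x_3$, their two added neighbors, and $y_t$ induce $\Gamma$. Apply Lemma 5.1 to this subgraph, and abbreviate $p_{it}$ to $p_i$. By (R),
$$q_ip_ip_3=0\quad\text{and}\quad q_3p_ip_3=0\qquad(i=1,2).$$

Work in the three-dimensional space $\Bbbk^4/\langle\hat p_3\rangle$. If $\hat p_1$ were nonzero there, then $\hat p_1,\hat q_1,\hat q_3$ would span a line, while $\hat p_2,\hat q_2$ span at most a line. These five vectors could not span the space. Hence $\hat p_1=\hat p_3$, and likewise $\hat p_2=\hat p_3$.

It follows that $\hat q_1,\hat q_2,\hat q_3,\hat p_1$ is a basis of $\Bbbk^4$. Lemma 5.1(3), applied to the square with edges $q_1,q_2,p_1,p_2$, gives $q_1p_1p_2=q_2p_1p_2=0$. This proves (4).

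*Step 2. For all $i$ and all $j,h\ne i$, allowing $j=h$,*
$$p_{i1}p_{i2}p_{j1}p_{h2}=0.\tag{5}$$

For any edges $p,q,r$ we have $\partial(pqr)=(q-p)(r-p)$. So (4) gives
$$(q_i-p_{i1})(p_{j1}-p_{i1})=0,\qquad(q_i-p_{i2})(p_{h2}-p_{i2})=0.$$
Since $p_{i2}-p_{i1}=(q_i-p_{i1})-(q_i-p_{i2})$, we obtain
$$(p_{i2}-p_{i1})(p_{j1}-p_{i1})(p_{h2}-p_{i2})=0.$$
Multiplying by $p_{i1}$ gives (5).

*Step 3. There is $t\in\{1,2\}$ such that a product of three distinct edges of the square $x_1y_1x_2y_2$ vanishes exactly when it contains both edges at $y_t$.*

Apply Lemma 5.1 to the $K_{3,2}$ on $x_1,x_2,x_3,y_1,y_2$. Its six edge vectors span $\Bbbk^4$, so $\hat p_{i1}\ne\hat p_{i2}$ for some $i$. For any such $i$, put $L_i=\langle\hat p_{i1},\hat p_{i2}\rangle$, and let $j,h$ be the other two indices.

Work in the plane $\Bbbk^4/L_i$. By (5), each of $\hat p_{j1},\hat p_{h1}$ forms a dependent pair with each of $\hat p_{j2},\hat p_{h2}$. If both of these groups contained a nonzero vector, all four vectors would lie on one line. But they span the plane. Hence, for some ordering $\{t,u\}=\{1,2\}$,
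$$\hat p_{jt},\hat p_{ht}\in L_i,\qquad \hat p_{ju},\hat p_{hu}\text{ form a basis modulo }L_i.\tag{6}$$

In particular, $\hat p_{j1}\ne\hat p_{j2}$ and $\hat p_{h1}\ne\hat p_{h2}$. We may therefore take $i=3$ in (6).

Relation (5) also gives $p_{11}p_{12}p_{21}p_{22}=0$. Together with (6), this forces $\hat p_{1t}=\hat p_{2t}$. The vectors $\hat p_{1t},\hat p_{1u},\hat p_{2u}$ are independent by (6). Lemma 5.1(3) now proves the claim.

*Step 4.* Exchange the two sides of $K_{3,3}$. Step 3 then gives $m\in\{1,2\}$ such that a product of three distinct edges of the same square vanishes exactly when it contains both edges at $x_m$.

Consider the three edges other than $x_my_{3-t}$. They include both edges at $y_t$, but only one edge at $x_m$. Their product is therefore both zero and nonzero, a contradiction. ∎

**Remark 5.5.** The 12-vertex member of $\mathcal B$ is glued, with $|X|=|Y|=3$, from two graphs that each consist of three disjoint edges. These are strongly dg by Corollary 3.3 and Lemma 3.1. So the bound in Theorem B is sharp. The wheel is glued, with $|X|=1$, from a point and the dg graph $C_5$. So the dg property alone does not suffice for gluing.

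## 6. The classification

### Chordal graphs

**Proposition 6.1.** *A chordal graph with no induced subgraph in $\mathcal M$ is strongly dg.*

*Proof.* By Lemma 3.1, Corollary 3.3 and induction, it suffices to find a cosimplicial vertex when $G$ is connected.

Let $D(v)$ be the edge set of $G-N[v]$. Choose $v$ minimizing $|D(v)|$, and suppose $D(v)\ne\varnothing$. Some component of $G-N[v]$ has an edge. Since $G$ is connected, that component contains an edge $cc'$ with $c$ adjacent to some $w\in N(v)$.

Then $cc'\in D(v)\setminus D(w)$. By minimality, there is an edge $aa'\in D(w)\setminus D(v)$. Neither of its ends is $v$, so we may assume that $a$ is adjacent to $v$.

No vertex of $\{a,a',c,c'\}$ is adjacent to both $v$ and $w$. Suppose this set induced a connected graph. A shortest path in it from a neighbor of $v$ to a neighbor of $w$ would then form, with $v$ and $w$, an induced cycle of length at least 4. This is impossible, so $aa'$ and $cc'$ are disjoint and no edge joins them.

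The path $a',a,v,w,c,c'$ can therefore have only $a'v$ and $wc'$ as chords. Its vertices induce a member of $\mathcal M$, a contradiction. ∎

### Bipartite graphs

Let $G$ be bipartite with sides $X$ and $Y$. Define a digraph $\vec G$ as follows. For $x\in X$ and $y\in Y$, draw $x\to y$ if $xy$ is an edge of $G$, and draw $y\to x$ otherwise. Decomposing $\vec G$ into strong components is a form of the canonical decomposition of bipartite graphs [FGV]. We prove the property that we need.

**Lemma 6.2.** *Suppose $G$ has at least two vertices and no induced $P_6$ or $C_6$. If $\vec G$ is strongly connected, then $G$ is disconnected and has no isolated vertices.*

*Proof.* A shortest directed cycle has length 4, since in a longer one the arc between its first and fourth vertices would give a shorter cycle. A directed 4-cycle induces in $G$ two disjoint edges $x_1y_1$ and $x_2y_2$. Let $U$ be a maximal vertex set containing these four vertices such that $G[U]$ is disconnected and has no isolated vertices.

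Suppose $v\notin U$ has a neighbor in $U$. By maximality, it has a neighbor in every component of $G[U]$. We claim that it is adjacent to every vertex of $U$ on the opposite side. Otherwise some component contains a path $a,b,c$, with $a,c$ on the side opposite to $v$, such that $v$ is adjacent to $a$ but not to $c$. Another component contains an edge $de$ with $d$ adjacent to $v$. Then $e,d,v,a,b,c$ is an induced $P_6$, which proves the claim.

Thus $X\setminus U=X^+\sqcup X^-$ and $Y\setminus U=Y^+\sqcup Y^-$. Here a vertex marked $+$ is adjacent to the whole opposite side of $U$, and a vertex marked $-$ has no neighbor in $U$.

There is no edge between $X^-$ and $Y^-$, by maximality of $U$. Every $x\in X^+$ is adjacent to every $y\in Y^+$, since otherwise $x,y_1,x_1,y,x_2,y_2$ is an induced $C_6$.

It follows that no arc of $\vec G$ enters $X^+\cup Y^-$, and no arc leaves $X^-\cup Y^+$. Strong connectivity forces both sets to be empty. So $U$ is the whole vertex set. ∎

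**Proposition 6.3.** *A bipartite graph with no induced $P_6$, $C_6$ or member of $\mathcal B$ is strongly dg.*

*Proof.* We use induction on the number of vertices. By Lemma 3.1, we may assume that $G$ is connected and has at least two vertices. By Lemma 6.2, $\vec G$ has strong components $U_1,\dots,U_r$ with $r\ge2$. Order them so that all arcs between components go forward.

Put $X_1=X\cap U_1$ and $Y_r=Y\cap U_r$. Since no arc enters $U_1$,
$$I(G)=I(G[U_1])+I(G-U_1)+(X_1)(Y\setminus U_1).$$
Moreover, $I(G[U_1])\subseteq(X_1)$ and $I(G-U_1)\subseteq(Y\setminus U_1)$. If $|X_1|\le2$, then Theorem B and induction finish the proof. Since no arc leaves $U_r$, the symmetric argument applies if $|Y_r|\le2$.

Suppose instead that $|X_1|\ge3$ and $|Y_r|\ge3$. By Lemma 6.2, $G[U_1]$ is disconnected and has no isolated vertices. We select vertices from it as follows.

* If it has at least three components, take one edge from each of three components. Call their ends in $X$ the vertices $x_1,x_2,x_3$.
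* If it has two components, one of them has at least two vertices in $X$, so it contains a path $x_1,w,x_2$ with $x_1,x_2\in X$. Take this path and an edge $x_3w'$ of the other component.

Make the corresponding selection in $G[U_r]$, with $y_1,y_2,y_3\in Y_r$. The edges between $U_1$ and $U_r$ are exactly the pairs in $X_1\times Y_r$. So the selected vertices induce a member of $\mathcal B$, a contradiction. ∎

### Proof of Theorem D

If $G$ is dg, then so is every induced subgraph, by Theorem A. Propositions 4.1, 5.3 and 5.4 therefore exclude the twelve graphs.

Conversely, suppose $G$ contains none of them as an induced subgraph. By Lemma 3.1 we may assume that $G$ is connected. It has no induced cycle of length at least 6, since $C_6$ and $P_6$ belong to $\mathcal M$.

Suppose $G$ has an induced cycle $1,2,3,4,5$, and some vertex outside it has a neighbor on it. Up to symmetry, the neighborhood of that vertex on the cycle is one of the following.

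* It is $\{5\}$, $\{5,1\}$, $\{5,2\}$ or $\{5,1,2\}$. Labeling the vertex 6 exhibits a member of $\mathcal M$.
* It is $\{1,2,4\}$ or $\{1,2,3,4\}$. Then $G$ has both a triangle and an induced $C_4$, contrary to hypothesis.
* It is the whole cycle. Then $G$ contains an induced $W_5$.

Hence, if $G$ has an induced $C_5$, then $G=C_5$. This graph is dg [GMP, Theorem 6.2]. Indeed, its resolution has length three, so it has a dg algebra structure by [BE, Proposition 1.3], and the liftings that define the product can be chosen multigraded.

Otherwise every induced cycle has length 3 or 4. If $G$ has no induced $C_4$, it is chordal and Proposition 6.1 applies. If $G$ has no triangle, it is bipartite, because a shortest odd cycle would be induced. Proposition 6.3 then applies. ∎

### Proof of Corollary E

The implication (1)⇒(2) is immediate, and (2)⇒(3) is Proposition 4.1. Every graph in the listed classes is triangle-free or has no induced $C_4$. None of them has an induced $W_5$ or $K_{3,3}$. Hence (3)⇒(1) follows from Theorem D. ∎
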